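\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DOR}{D^{\mathrm{OR}}}
\newcommand{\DC}{D^{\mathrm{CiC}}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\logit}{\mathrm{logit}}
\newcommand{\expit}{\mathrm{expit}}
\numberwithin{table}{section}

\begin{document}

\title{A Uniqueness Theorem for Universal Difference-in-Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Difference-in-differences (DiD) methods assume that confounding bias, measured on some scale, is constant over time, and different scales lead to different conclusions. Park and Tchetgen Tchetgen showed that the generalized odds ratio scale gives a method that applies to every outcome type and is unaffected by transformations of the outcome. We prove that no other scale does so coherently. Consider any continuous rule that recovers the counterfactual distribution of the treated from the three observed treatment-free marginal distributions. Suppose that it (i) returns a valid distribution for discrete, continuous and mixed outcomes; (ii) reduces to a single comparison when there is no trend or no baseline imbalance; (iii) is transitive across periods and across groups; and (iv) is invariant to monotone transformations that lose no information. Then the rule is the one given by \emph{odds ratio equi-confounding}. No functional form, differentiability or symmetry is assumed, and the rule is free to use the ordering of the outcome. Changes-in-changes and distributional parallel trends each violate exactly one of the requirements. It follows that changes-in-changes has no coherent extension to all outcome types, and that no coherent universal method can preserve the sign of the bias or commute with dichotomizing the outcome.
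\end{abstract}

\noindent{\it Keywords:} Changes-in-changes, Functional equation, Generalized odds ratio, Transformation invariance

\section{Introduction}

A difference-in-differences (DiD) analysis observes a treated and a control group before and after an intervention. Three of the four treatment-free outcome distributions are observed, and an assumption supplies the fourth. The usual assumption is parallel trends (PT) in means. It may hold for an outcome and fail for its logarithm, and it can imply probabilities outside the unit interval. Subject matter knowledge seldom says which scale is right, so there has been a long search for assumptions that do not depend on one.

Several are now available. Changes-in-changes \citep[CiC;][]{AI} is invariant to monotone transformations, but it needs further conditions for discrete outcomes. \citet{RS} showed that PT holds for all monotone transformations exactly when distribution functions move in parallel, and \citet{FV} imposed parallel movement after a link function. Both versions can imply a decreasing distribution function. Finally, \citet{TPR} and \citet{PT} proposed \emph{odds ratio equi-confounding} (OREC), under which the generalized odds ratio between treatment and the treatment-free outcome is the same in both periods. They called the resulting method universal DiD, because it handles all outcome types and all standard effects on the treated, allows unmeasured confounding, and is transformation-invariant.

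\citet{PT} observe that no other existing method has all the properties on their list, and they present OREC as one of several non-nested alternatives. This leaves open whether the odds ratio is special. There might be many universal methods, each with its own scale and its own answer. There might also be a better one, for instance a method that keeps the order-preserving features of CiC while covering discrete outcomes.

We settle this question. We consider all rules that map the three observed distributions to the missing one, and we add one requirement to the universality properties. A rule is \emph{coherent} if its assumption is transitive across periods and across groups. This is what allows a placebo test, a choice of base period or a choice of control group to be interpreted in the usual way. It is equivalent to asking that the assumption can be read both as equi-confounding on some scale and as parallel trends on some scale (Lemma \ref{lem:scale}). Our main result, Theorem \ref{thm:main}, is that OREC is the only coherent, continuous and transformation-invariant rule that is valid for all outcome types. Only \emph{monotone} transformations enter the hypotheses, so methods built on ranks, quantiles or hazards are among the competitors. That the rule must ignore the ordering of the outcome is a conclusion.

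To our knowledge, this is the first uniqueness theorem over all such rules. The characterization of \citet{RS} concerns one given assumption, namely PT in means. Recent geometric work on DiD fixes a notion of parallel transport or compares several \citep{Bou,Zhou,Navas}. The closest mathematical precedent is the classification of invariant connections by \citet{Chentsov}, which requires smoothness and invariance under all permutations of the outcome. Neither is available here; see Section \ref{sec:other}. All proofs are in the Supplementary Material.

\section{Preliminary}

Let $A\in\{0,1\}$ indicate treatment between times $0$ and $1$, and let $Y_t^{(0)}\in\R$ be the treatment-free potential outcome at time $t$. Write
\begin{align*}
Y_0^{(0)}\mid (A=0)&\sim P, & Y_1^{(0)}\mid (A=0)&\sim Q, &
Y_0^{(0)}\mid (A=1)&\sim R, & Y_1^{(0)}\mid (A=1)&\sim S .
\end{align*}
Under consistency and no anticipation, $P$, $Q$ and $R$ are identified and $S$ is not. Knowledge of $S$ identifies the average and quantile effects on the treated. Conversely, identifying the average effect for every monotone transformation of the outcome requires identifying $S$ \citep{RS}. We suppress covariates; every statement may be read conditionally on them.

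Two probability distributions $P,Q$ on $\R$ are \emph{comparable} if $C^{-1}P\le Q\le CP$ for some finite $C$. This is an equivalence relation, and it expresses the strong overlap condition used for inference by \citet{PT}. It places no restriction on the outcome type. For a measurable map $h$, we write $hP$ for the law of $h(Y)$ when $Y\sim P$.

A \emph{DiD rule} $D$ assigns a candidate for $S$ to each comparable triple $(P,Q,R)$, and its identifying assumption is $S=D(P,Q,R)$. The generalized odds ratio at time $0$ is $dR/dP$ up to a constant factor, and at time $1$ it is $dS/dQ$ up to a constant factor. OREC therefore corresponds to the rule
\begin{align}\label{eq:or}
\DOR(P,Q,R)(dy)=\frac{(dR/dP)(y)\,Q(dy)}{\int (dR/dP)\,dQ}\ .
\end{align}

We begin with two basic requirements. Here and below, the arguments of $D$ range over all comparable distributions.

\begin{assumption}[Validity]\label{A1}
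$D(P,Q,R)$ is a probability distribution comparable with $P$.
\end{assumption}

\begin{assumption}[Null Cases]\label{A2}
$D(P,P,R)=R$ and $D(P,Q,P)=Q$.
\end{assumption}

\noindent Assumption \ref{A1} says that the rule always gives an admissible answer, whatever the outcome type. Assumption \ref{A2} says that the treated do not change when the controls do not, and that groups which are alike at baseline remain alike.

\section{A Characterization of Universal Difference-in-Differences}

\subsection{Coherence}

\begin{assumption}[Time Coherence]\label{A3}
$D\{Q,Q',D(P,Q,R)\}=D(P,Q',R)$.
\end{assumption}

\begin{assumption}[Group Coherence]\label{A4}
$D\{R,D(P,Q,R),R'\}=D(P,Q,R')$.
\end{assumption}

\noindent Assumption \ref{A3} says that if the identifying assumption holds from one period to a second, and from the second to a third, then it holds from the first to the third. Without it, a placebo test could be passed exactly and the estimated effect could still depend on which pre-treatment period serves as the baseline. Assumption \ref{A4} is the same statement for three groups. Without it, two control groups could satisfy the assumption exactly with respect to each other and still give different effects.

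Coherence is implicit whenever an assumption is phrased as stability on a scale. By a \emph{scale} we mean a map $B$ from comparable pairs into an arbitrary set, such that $B(P,P)=B(Q,Q)$ for comparable $P,Q$.

\begin{lemma}\label{lem:scale}
Suppose that Assumption \ref{A1} holds.
\begin{itemize}
\item[(i)] Assumptions \ref{A2} and \ref{A3} hold if and only if, for some scale $B$, $D(P,Q,R)$ is the unique $S$ satisfying the equi-confounding condition $B(Q,S)=B(P,R)$.
\item[(ii)] Assumptions \ref{A2} and \ref{A4} hold if and only if, for some scale $T$, $D(P,Q,R)$ is the unique $S$ satisfying the parallel trends condition $T(R,S)=T(P,Q)$.
\end{itemize}
\end{lemma}

\noindent The two scales need not be related, and neither needs to be numerical.

\subsection{Invariance and Continuity}

A nondecreasing map $h:\R\to\R$ is \emph{lossless} for $(P,Q,R)$ if $dQ/dP$ and $dR/dP$ are $P$-almost surely functions of $h(y)$. Every strictly increasing map is lossless. So is a rounding that discards digits which carry no information about group or period.

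\begin{assumption}[Transformation Invariance]\label{A5}
$D(hP,hQ,hR)=hD(P,Q,R)$ for every nondecreasing $h$ that is lossless for $(P,Q,R)$.
\end{assumption}

\noindent Allowing lossless rounding is what connects the outcome types. Otherwise one could obtain a ``universal'' method by using unrelated rules for discrete and for continuous data. The next lemma shows that this part of the assumption is automatic unless the rule reacts abruptly to negligible measurement error.

\begin{lemma}\label{lem:noise}
Suppose that $D$ satisfies Assumption \ref{A1} and commutes with strictly increasing maps. Suppose also that $D(M_\epsilon P,M_\epsilon Q,M_\epsilon R)\to D(P,Q,R)$ weakly as $\epsilon\to0$, whenever $M_\epsilon$ is a Markov kernel that moves each point by at most $\epsilon$. Then Assumption \ref{A5} holds.
\end{lemma}

Our only regularity condition is the following.

\begin{assumption}[Continuity]\label{A6}
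Let comparable triples $(P_n,Q_n,R_n)$ converge in total variation to a comparable triple $(P,Q,R)$, with $Q_n\le CP_n$ and $R_n\le CP_n$ for a fixed $C$. Then $D(P_n,Q_n,R_n)\to D(P,Q,R)$ weakly.
\end{assumption}

\subsection{Uniqueness}

\begin{theorem}\label{thm:main}
A DiD rule $D$ satisfies Assumptions \ref{A1}--\ref{A6} if and only if $D=\DOR$. The same statement holds for rules defined only on finitely supported distributions.
\end{theorem}

In particular, let $B$ be any scale that represents such a rule as in Lemma \ref{lem:scale}(i). For comparable $P,Q,R,S$, we then have $B(P,R)=B(Q,S)$ if and only if $dR/dP\propto dS/dQ$. Up to relabeling its values, the generalized odds ratio is thus the only scale on which confounding can be declared stable in a coherent and universal way.

Two features of \eqref{eq:or} are not among the hypotheses: it is symmetric in $Q$ and $R$, and it is invariant under non-monotone bijections of the outcome. CiC for continuous outcomes has neither feature.

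We outline the proof. Coherence makes the distributions on $n$ ordered categories into a topological group. For $n=2$ this only says that PT holds after some link function $\ell$, and every link is possible. The substance is in the case $n=3$. Invariance gives information only along curves on which two adjacent categories have a fixed ratio. We show that each such curve is either a coset or has a neighborhood on which a transformed cumulative probability is additive. A global argument excludes the second alternative, including every patchwork of the two. Continuity then forces the group to be commutative, and a functional equation identifies $\ell$ as the logit. Induction on $n$ and approximation complete the proof.

\section{Connections to Existing Approaches}

\subsection{Comparison to (Nonlinear) Parallel Trends}

Write $F_P$ for the distribution function of $P$. For a continuous and strictly increasing link $\ell$, consider the rule
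\[
\ell(F_S)=\ell(F_Q)+\ell(F_R)-\ell(F_P).
\]
The identity link gives the distributional PT condition of \citet{RS}, and other links give the condition of \citet{FV}. These rules are coherent wherever they are defined, and they commute with all nondecreasing maps. However, each of them violates Assumption \ref{A1}. On three categories, let $P$ have cumulative probabilities $(1/4,3/4)$, and let $Q=R$ have cumulative probabilities $(1/2-\epsilon,1/2+\epsilon)$. For small $\epsilon$, the implied value of $\ell(F_S)$ decreases.

For a binary outcome taken alone, the logit, probit and other links are equally coherent \citep[see][]{Wool}. Theorem \ref{thm:main} shows that only the logit extends to a coherent universal method.

\subsection{Comparison to Changes-in-Changes}

For $u\in[0,1]$, let $\Lambda_{P,R}(u)=\int_0^u (dR/dP)\{F_P^{-1}(v)\}\,dv$. This is the curve through the points $(F_P(y),F_R(y))$, interpolated linearly across atoms. Let $\DC(P,Q,R)$ have distribution function $\Lambda_{P,R}\circ F_Q$. For continuous outcomes this is CiC. For discrete outcomes it is the point-identified version that \citet{AI} obtain under a conditional independence assumption.

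This rule satisfies all our assumptions except time coherence. To see the failure, take a binary outcome and record the probability of its lower value. Let the controls move from $1/2$ to $1/4$ and back to $1/2$, and let the treated start at $3/4$. Applied one period at a time, the rule moves the treated to $3/8$ and then to $7/12$. Applied directly, it gives $3/4$. Corollary \ref{cor:limits} below shows that no other extension of CiC satisfies all six assumptions either.

\subsection{Comparison to Other Characterizations}\label{sec:other}

On a finite outcome space, \eqref{eq:or} is the perturbation operation of \citet{Ait}, as noted by \citet{Bou}. \citet{Edw} characterized the odds ratio in a $2\times2$ table by requiring a measure of association to be a function of either set of conditional distributions. We impose no such requirement. \citet{Ng} studied axioms, including transitivity, for equivalent changes in a single probability, which corresponds to our case $n=2$.

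\citet{Chentsov} classified the smooth affine connections on finite probability simplices that are invariant under all permutations and splittings of categories. Only the mixture and exponential connections among them are flat, and these correspond to distributional PT and to OREC. For smooth rules with that larger invariance, our conclusion could be anticipated from his theorem. But permutation invariance excludes CiC and the nonlinear link rules from the start, so it does not address the invariance studied in the DiD literature. Our proof does not use his result.

\subsection{Key Properties of the Competing Rules}

Table \ref{tab:rules} lists rules that each miss one requirement. Reverse CiC is $\DC(P,R,Q)$. The hybrid rule uses OREC to divide mass among the individual atoms and the continuous part, and uses CiC within the continuous part.

\begin{proposition}\label{prop:sharp}
The entries of Table \ref{tab:rules} are correct, and every listed rule satisfies Assumption \ref{A6}. Hence none of Assumptions \ref{A1}--\ref{A5} can be dropped from Theorem \ref{thm:main}. Moreover, the hybrid rule commutes with all strictly increasing maps, so Assumption \ref{A5} cannot be restricted to them.
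\end{proposition}

\begin{table}[!htp]
\centering\small
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Rule & Validity & Null cases & Time coherence & Group coherence & Invariance\\ \hline
Distributional PT & $\times$ & $\checkmark$ & $\checkmark$ & $\checkmark$ & $\checkmark$\\
Before--after, $D=R$ & $\checkmark$ & $\times$ & $\checkmark$ & $\checkmark$ & $\checkmark$\\
CiC & $\checkmark$ & $\checkmark$ & $\times$ & $\checkmark$ & $\checkmark$\\
Reverse CiC & $\checkmark$ & $\checkmark$ & $\checkmark$ & $\times$ & $\checkmark$\\
Hybrid & $\checkmark$ & $\checkmark$ & $\checkmark$ & $\checkmark$ & $\times$\\ \hline
OREC & $\checkmark$ & $\checkmark$ & $\checkmark$ & $\checkmark$ & $\checkmark$\\ \hline
\end{tabular}
\caption{DiD rules and Assumptions \ref{A1}--\ref{A5}. Distributional PT is the signed measure $Q+R-P$.}
\label{tab:rules}
\end{table}

\section{Consequences for Universal Difference-in-Differences}

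OREC lacks several properties that one might want. By Theorem \ref{thm:main}, these shortcomings cannot be removed by choosing a better scale.

\begin{corollary}\label{cor:limits}
A rule satisfying Assumptions \ref{A1}--\ref{A6} has none of the following properties.
\begin{itemize}
\item[(i)] It commutes with every dichotomization $y\mapsto 1(y>c)$.
\item[(ii)] Whenever $R$ stochastically dominates $P$, the mean of $D(P,Q,R)$ is at least that of $Q$, for finitely supported outcomes.
\item[(iii)] It commutes with pooling treated groups, that is, $D(P,Q,R)$ is affine in $R$.
\item[(iv)] It agrees with CiC for continuous outcomes.
\item[(v)] It is correct in every additive model $Y_t^{(0)}=b_AA+b_Tt+\varepsilon$ with comparable distributions, where $\varepsilon$ has the same law in all four cells.
\end{itemize}
\end{corollary}

The theorem also determines the extension to staggered adoption, for which \citet{PT} suggest a group-time version of OREC. Let $P_{gt}$ be the law of the treatment-free outcome of cohort $g$ at time $t$, and suppose that these laws are comparable.

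\begin{corollary}\label{cor:stag}
Let $D$ satisfy Assumptions \ref{A1}--\ref{A6}. Its identifying assumption holds for every pair of cohorts and every pair of periods if and only if
\[
P_{gt}(dy)\ \propto\ \exp\{a_g(y)+b_t(y)\}\,\nu(dy)
\]
for some distribution $\nu$ and bounded functions $a_g$ and $b_t$.
\end{corollary}

\noindent The only coherent universal two-way fixed effects model is therefore the one that is additive in the log density.

\section{Concluding Remarks}

We have shown that the odds ratio is forced by a short list of requirements on a DiD method. The theorem does not say that OREC is true in a given application. It says that an analyst who rejects OREC must give up one of Assumptions \ref{A1}--\ref{A6}, and Table \ref{tab:rules} shows what each standard alternative gives up. For an analyst who accepts them, the estimation theory of \citet{PT} concerns the only available estimand.

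Three questions remain open. First, our rules use only marginal distributions, as is necessary with repeated cross-sections. Methods that use the joint law of the outcomes in a panel, such as that of \citet{CL}, are not covered. Second, we have not classified rules that are defined only for some triples and therefore have testable implications. Third, we do not know whether Assumption \ref{A6} can be removed.

\newpage
\appendix
\renewcommand{\theequation}{S.\arabic{equation}}
\setcounter{equation}{0}

\section*{Supplementary Material}

Section \ref{sec:details} verifies the examples, and Section \ref{sec:proofs} proves the remaining results. We use two symmetries throughout. If $D$ satisfies Assumptions \ref{A1}--\ref{A6}, then so do its \emph{transpose} $(P,Q,R)\mapsto D(P,R,Q)$ and its \emph{reflection}, obtained by applying $D$ to $-Y$ and changing the sign back. Transposition exchanges Assumptions \ref{A3} and \ref{A4}.

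\section{Additional Details of the Main Paper}\label{sec:details}

\subsection{Verification of Odds Ratio Equi-confounding}\label{sec:verify}

Up to a constant, the log density of $\DOR(P,Q,R)$ is the sum of those of $Q$ and $R$ minus that of $P$. This gives Assumptions \ref{A1}--\ref{A4}. If $dR/dP=\varphi\circ h$, then $d(hR)/d(hP)=\varphi$, which gives Assumption \ref{A5}.

For Assumption \ref{A6}, take densities with respect to a common dominating measure, and set $0/0=0$. Every subsequence has a further subsequence along which $(p_n,q_n,r_n)\to(p,q,r)$ almost everywhere. We have $q_nr_n/p_n\le Cr_n$, and $r=0$ where $p=0$. Hence $q_nr_n/p_n\to qr/p$ almost everywhere, and also in $L^1$ because $r_n\to r$ in $L^1$. The limit has a positive integral, so the normalized densities converge in $L^1$.

\subsection{Proof of Proposition \ref{prop:sharp}}

The first two rows are immediate, and the last row is Section \ref{sec:verify}.

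For CiC, the slope of $\Lambda_{P,R}$ is bounded above and away from zero, which gives Assumption \ref{A1}. Assumption \ref{A2} follows from $\Lambda_{P,R}\circ F_P=F_R$ and $\Lambda_{P,P}(u)=u$. Assumption \ref{A4} follows from $\Lambda_{R,R'}\circ\Lambda_{P,R}=\Lambda_{P,R'}$; the two sides agree on the closure of the range of $F_P$ and are linear on its gaps. For lossless $h$ we have $\Lambda_{hP,hR}=\Lambda_{P,R}$, because $h\circ F_P^{-1}$ is almost everywhere the quantile function of $hP$. This gives Assumption \ref{A5}.

In the setting of Assumption \ref{A6}, the distribution functions and their left limits converge uniformly, and the functions $\Lambda_{P_n,R_n}$ are $C$-Lipschitz. They therefore converge to $\Lambda_{P,R}$ on the closure of the range of $F_P$, and by linearity on its gaps. The convergence is uniform, so Assumption \ref{A6} holds. The failure of Assumption \ref{A3} was shown in the main text. Reverse CiC is the transpose of CiC.

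For the hybrid rule, replace every non-atom by a single symbol $*$, and apply $\DOR$ to the resulting categorical variable. Conditionally on $*$, apply $\DC$ to the atomless parts. For atomless laws, $S=\DC(P,Q,R)$ satisfies $\Lambda_{Q,S}=\Lambda_{P,R}$, so CiC is time coherent there. Both components thus satisfy Assumptions \ref{A1}--\ref{A4} and commute with strictly increasing maps. Convergence in total variation implies separate convergence of the atomic and atomless parts. If the limiting atomless part is zero, the mass assigned to $*$ tends to zero, and otherwise the conditional laws converge with bounded ratios. Assumption \ref{A6} follows. The rule differs from $\DOR$ by the last example in Section \ref{sec:cor}, so by Theorem \ref{thm:main} it violates Assumption \ref{A5}. \qed

\section{Proof of the Main Paper}\label{sec:proofs}

\subsection{Proof of Lemmas \ref{lem:scale} and \ref{lem:noise}}

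Consider Lemma \ref{lem:scale}(i). If $B$ exists, then $D(P,P,R)=R$ by uniqueness and $D(P,Q,P)=Q$ because $B(Q,Q)=B(P,P)$. Transitivity of equality gives Assumption \ref{A3}. Conversely, fix a member $P^*$ of each comparability class and put $B(P,R)=D(P,P^*,R)$. Then $B(P,P)=P^*$. By Assumptions \ref{A2} and \ref{A3}, the map $S\mapsto B(Q,S)$ is a bijection of the class with inverse $D(P^*,Q,\cdot)$. Hence $B(Q,S)=B(P,R)$ if and only if $S=D\{P^*,Q,B(P,R)\}=D(P,Q,R)$. Part (ii) follows by transposition.

For Lemma \ref{lem:noise}, let $h$ be lossless and put $h_\epsilon=h+\epsilon\,\expit$, which is strictly increasing. The conditional law of $Y$ given $h(Y)$ is the same under $P$, $Q$ and $R$. Let $M_\epsilon(z,\cdot)$ be the conditional law of $z+\epsilon\,\expit(Y)$ given $h(Y)=z$. Then $h_\epsilon P=M_\epsilon(hP)$, and likewise for $Q$ and $R$. Therefore
\[
h_\epsilon D(P,Q,R)=D\{M_\epsilon(hP),M_\epsilon(hQ),M_\epsilon(hR)\}.
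\]
Letting $\epsilon\to0$ gives Assumption \ref{A5}. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Section \ref{sec:verify} shows that $\DOR$ satisfies the assumptions. From now on, let $D$ be any rule that satisfies them. We use two classical facts.
\begin{itemize}
\item[(F1)] A topological group homeomorphic to $\R^d$ is a Lie group \citep{MZ}. For $d=1$ it is isomorphic to $\R$. For $d=2$ it is isomorphic to $\R^2$ or to $\Aff=\{(a,b):a>0\}$, with product $(a,b)(a',b')=(aa',b+ab')$.
\item[(F2)] A continuous local homomorphism from a connected, simply connected Lie group to $\R$ agrees near the identity with a continuous homomorphism \citep{Chev}.
\end{itemize}

\subsubsection{Group Structure}

Let $\Delta_n$ be the set of distributions with support exactly $\{1,\ldots,n\}$. For $x,y,z\in\Delta_n$, write $[x,y,z]=D(y,x,z)$. By Assumptions \ref{A1} and \ref{A6}, this is a continuous operation on $\Delta_n$. The next lemma is the classical correspondence between heaps and groups \citep{Cert}.

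\begin{lemma}\label{lem:group}
For any $e\in\Delta_n$, the product $xy=[x,e,y]$ makes $\Delta_n$ a topological group with identity $e$, and $[x,y,z]=xy^{-1}z$.
\end{lemma}

\begin{proof}
Assumptions \ref{A2}--\ref{A4} state that
\[
[y,y,z]=z,\quad [x,y,y]=x,\quad [x,y,[y,z,w]]=[x,z,w],\quad [[x,y,z],z,w]=[x,y,w].
\]
Thus $e$ is an identity, and $(xy)z=[[x,e,y],y,[y,e,z]]=[x,e,[y,e,z]]=x(yz)$. Put $y^{-1}=[e,y,e]$. Then $xy^{-1}=[x,y,e]$, so $yy^{-1}=e$ and $xy^{-1}z=[[x,y,e],e,z]=[x,y,z]$.
\end{proof}

We call a continuous function $\chi:\Delta_n\to\R$ \emph{affine} if $\chi([x,y,z])=\chi(x)-\chi(y)+\chi(z)$. Equivalently, $\chi$ is a continuous homomorphism plus a constant. Two affine functions that agree on a nonempty open set are equal, since $\Delta_n$ is connected.

A \emph{line} is a continuous injection $\sigma:\R\to\Delta_n$, or its image, such that
\[
[\sigma(\theta_1),\sigma(\theta_2),\sigma(\theta_3)]=\sigma(\theta_1-\theta_2+\theta_3).
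\]
Equivalently, $\sigma(\theta)\sigma(0)^{-1}$ is an injective one-parameter subgroup. Along a line, every affine function is a polynomial of degree at most one in $\theta$.

In $\R^2$ these notions have their usual meaning. In $\Aff$, the affine functions are $c_0+c_1\log a$. The lines are the horizontal lines $\{a=\text{const}\}$ and the rays $\{b=b_0+ma,\ a>0\}$. Along a ray, $\log a$ is a nonconstant affine function of $\theta$.

By (F1), there is an increasing homeomorphism $\ell:(0,1)\to\R$ such that $p\mapsto\ell(p_1)$ is affine on $\Delta_2$. To identify it we need the following lemma.

\begin{lemma}\label{lem:power}
Let $h$ be continuous and strictly monotone on an open interval $I$, and let $0\ne\epsilon_j\to0$. Suppose that on each compact subinterval of $I$, for all large $j$, we have $h(x+\epsilon_j)=k_jh(x)+c_j$ with constants $k_j,c_j$. Then, on $I$, either $h(x)=C_0+C_1e^{kx}$ or $h(x)=C_0+C_1x$.
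\end{lemma}

\begin{proof}
Work on a compact subinterval, and let $h_\eta$ be the convolution of $h$ with a smooth density supported in $[-\eta,\eta]$. Its derivative does not vanish and satisfies $h_\eta'(x+\epsilon_j)=k_jh_\eta'(x)$. Hence $(\log|h_\eta'|)'(x)=\lim_j\epsilon_j^{-1}\log k_j=:k$, which depends on neither $x$ nor $\eta$. So $h_\eta$ lies in the span of $\{1,e^{kx}\}$, or of $\{1,x\}$ if $k=0$. Let $\eta\to0$ and exhaust $I$.
\end{proof}

\subsubsection{A Dichotomy for Three Categories}

Write $G=\Delta_3$. We describe $p\in G$ by its cumulative probabilities $s=p_1$ and $t=p_1+p_2$, and put
\[
\lambda=\frac st,\qquad \mu=\frac{1-t}{1-s},\qquad f=\ell(t),\qquad g=\ell(s).
\]
The pair $(\lambda,\mu)$ maps $G$ homeomorphically onto $(0,1)^2$, with inverse
\[
t(\lambda,\mu)=\frac{1-\mu}{1-\lambda\mu},\qquad s(\lambda,\mu)=\lambda\,t(\lambda,\mu).
\]
Both functions are increasing in $\lambda$ and decreasing in $\mu$. Let $H_\lambda$ and $K_\mu$ be the level curves of $\lambda$ and $\mu$, which we call \emph{leaves}. Each $H_\lambda$ meets each $K_\mu$ exactly once. Reflection exchanges the two families and, up to sign, exchanges $f$ and $g$.

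The pair $(f,\lambda)$ is a homeomorphism onto $\R\times(0,1)$. Let $\sigma_\lambda(\theta)$ be the point of $H_\lambda$ at which $f=\theta$. Merging the first two categories is lossless for any three points of $H_\lambda$. Assumption \ref{A5} therefore gives
\begin{align}\label{eq:leaf}
f\big([\sigma_\lambda(\theta_1),\sigma_\lambda(\theta_2),\sigma_\lambda(\theta_3)]\big)=\theta_1-\theta_2+\theta_3 .
\end{align}
It does not say that the output lies on $H_\lambda$.

Let $U$ be the set of $\lambda$ such that $f$ agrees with an affine function on some open set meeting $H_\lambda$, and let $Z=(0,1)\setminus U$. Define $U'$ and $Z'$ in the same way from $g$ and $K_\mu$.

\begin{lemma}\label{lem:dich}
(i) $U$ is open, and for each component $J$ of $U$, the function $f$ agrees with a single affine function on the strip $\bigcup_{\lambda\in J}H_\lambda$. (ii) If $\lambda\in Z$, then $\sigma_\lambda$ is a line. The same statements hold for $U'$, $Z'$, $g$ and $K_\mu$.
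\end{lemma}

\begin{proof}
Write $\sigma=\sigma_\lambda$.

(i) Suppose that $f=\chi$ on an open set $W$ containing $\sigma(\theta_3)$, where $\chi$ is affine. For $\theta_1$ close to $\theta_2$, the point in \eqref{eq:leaf} lies in $W$, so $\chi\{\sigma(\theta_1)\}-\chi\{\sigma(\theta_2)\}=\theta_1-\theta_2$. Thus $\chi\{\sigma(\theta)\}-\theta$ is locally constant and vanishes at $\theta_3$, so $f=\chi$ on all of $H_\lambda$. This applies to every leaf that meets $W$, and those leaves fill an open strip. The affine functions attached to overlapping strips coincide.

(ii) Suppose that $\sigma$ is not a line. We show that $\lambda\in U$. Put
\[
E=\{\sigma(\theta_1)\sigma(\theta_2)^{-1}:\theta_1,\theta_2\in\R\},\qquad \phi(x)=f\{x\sigma(0)\}.
\]
By \eqref{eq:leaf}, $\phi\{\sigma(\theta_1)\sigma(\theta_2)^{-1}\}=\theta_1-\theta_2$, and
\begin{align}\label{eq:phi}
f\{x\sigma(\theta)\}=\phi(x)+\theta\qquad(x\in E,\ \theta\in\R).
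\end{align}
Suppose that $x$, $y$ and $xy$ belong to $E$, and write $y=\sigma(\theta_1)\sigma(\theta_2)^{-1}$. Applying \eqref{eq:phi} to both sides of $xy\sigma(\theta_2)=x\sigma(\theta_1)$ yields
\begin{align}\label{eq:partial}
\phi(xy)=\phi(x)+\phi(y)\qquad(x,\,y,\,xy\in E).
\end{align}

We claim that every neighborhood $V$ of $e$ contains an interior point of $E$. Put $k_d(\theta)=\sigma(\theta+d)\sigma(\theta)^{-1}$. On any compact interval, $k_d$ takes values in $V$ when $|d|$ is small. Suppose that $k_d$ were constant on every compact interval that it maps into $V$. Writing $k_d(\theta)$ as a product of $N$ values of $k_{d/N}$ would then show that every $k_d$ is constant on $\R$, and $\sigma$ would be a line. So there are $d$ and a compact interval $I$ such that $k_d(I)\subset V$ and $k_d$ is not constant on $I$.

The points $k_d(\theta)\sigma(0)$, $\theta\in I$, all have $f=d$. Their $\lambda$-coordinates therefore fill a nondegenerate interval. Choose $\theta_0\in I$ whose $\lambda$-coordinate is interior to that interval. For $d'$ close to $d$, the points $k_{d'}(\theta)\sigma(0)$ have $f=d'$. By the intermediate value theorem, their $\lambda$-coordinates cover a fixed neighborhood of the chosen value. Hence $k_d(\theta_0)$ is interior to $E$, which proves the claim.

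Now fix an interior point $x_0$ of $E$. Choose neighborhoods $W$ of $x_0$ and $V$ of $e$ with $WVV\subset E$, and an interior point $o$ of $E$ in $V$. For $w\in W$ and $y$ close to $e$, we have $y\in V$ and $yo\in E$. Applying \eqref{eq:partial} to $w(yo)$ and to $(wy)o$ gives
\[
\phi(wy)-\phi(w)=\phi(yo)-\phi(o)=:\psi(y).
\]
The right side does not depend on $w$. Taking $w=x_0$ and $w=x_0y$ shows that $\psi(yy')=\psi(y)+\psi(y')$ near $e$. By (F2), $\phi$ agrees with an affine function near $x_0$. Write $x_0=\sigma(\theta_1)\sigma(\theta_2)^{-1}$. By \eqref{eq:phi}, $f$ agrees with an affine function near $x_0\sigma(\theta_2)=\sigma(\theta_1)\in H_\lambda$. Thus $\lambda\in U$.
\end{proof}

\subsubsection{All Leaves Are Lines}

\begin{lemma}\label{lem:lines}
$U$ and $U'$ are empty.
\end{lemma}

\begin{proof}
Say that $\ell$ is a \emph{power} on an interval if it has the form $C_0+C_1(1-t)^k$ or $C_0+C_1\log(1-t)$ there. Each such formula is real analytic on $(-\infty,1)$, so formulas that hold on overlapping intervals coincide. For an interval $J$, write $s(J,\mu)$ and $t(J,\mu)$ for its images under $s(\cdot,\mu)$ and $t(\cdot,\mu)$.

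\textit{Step 1: A local form for $\ell$.} Let $J$ be a component of $U$, and let $\mu\in Z'$. The leaf $K_\mu$ is a line with parameter $g$, and $f$ is affine on the strip over $J$. Hence there are constants $k_\mu>0$ and $c_\mu$ such that
\begin{align}\label{eq:cross}
\ell\{1-\mu(1-s)\}=k_\mu\ell(s)+c_\mu\qquad\text{for } s\in s(J,\mu).
\end{align}
Suppose that $\mu_0\in(0,1)$ is a limit of points $\mu_j\in Z'\setminus\{\mu_0\}$. Then $\mu_0\in Z'$. Compare \eqref{eq:cross} at $\mu_j$ and at $\mu_0$, and apply Lemma \ref{lem:power} with $h(x)=\ell(1-e^x)$ and $\epsilon_j=\log(\mu_j/\mu_0)$. It follows that $\ell$ is a power on $t(J,\mu_0)$. By \eqref{eq:cross}, it is also a power on $s(J,\mu_0)$.

If $U\neq\emptyset$ and $U'=\emptyset$, every $\mu_0$ is such a limit, and the intervals $t(J,\mu_0)$ cover $(0,1)$. Then $\ell$ is a power on $(0,1)$, so it is bounded near $0$, which is false. By reflection, $U$ and $U'$ are both empty or both nonempty. For the rest of the proof, suppose that both are nonempty.

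\textit{Step 2: The configuration.} A strip over a component of $U$ meets a strip over a component of $U'$ in a nonempty open set. On that set the injective map $(f,g)$ agrees with a pair of affine functions $(\chi,\chi')$. This is impossible in $\Aff$. Hence $G=\R^2$, and $(\chi,\chi')$ is an invertible affine map of the plane. The lines $H_\lambda$, $\lambda\in Z$, are disjoint and therefore parallel. The same holds for the lines $K_\mu$, $\mu\in Z'$.

The sets $U$ and $U'$ cannot both have a component with right endpoint $1$. Indeed, the points $(s,t)=(1/2-\epsilon,1/2)$ would lie in both strips for small $\epsilon$. Since $(f,g)$ converges along them as $\epsilon\to0$, they would converge in $G$, and they do not. In particular, $Z\cup Z'\ne\emptyset$.

If $Z'\neq\emptyset$, then $U$ has no component with left endpoint $0$. Otherwise \eqref{eq:cross} would hold as $s\to0$, with a bounded left side and an unbounded right side. So $Z'\ne\emptyset$ implies that $Z$ accumulates at $0$, and by reflection $Z\neq\emptyset$ implies that $Z'$ accumulates at $0$. Hence both accumulate at $0$. After a reflection if necessary, $U$ has a component $J=(\lambda_1,\lambda_2)$ with $\lambda_1,\lambda_2\in Z$.

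\textit{Step 3: $Z$ and $Z'$ have no accumulation point in $(0,1)$.} Suppose that points $\mu_j\in Z'$ converge strictly monotonically to $\mu_0\in(0,1)$. The lines $H_{\lambda_1}$, $H_{\lambda_2}$, $K_{\mu_j}$ and $K_{\mu_0}$ bound a parallelogram, and $f$ is affine on the closed strip over $J$. Therefore
\begin{align}\label{eq:gap}
\ell\{t(\lambda_2,\mu_j)\}-\ell\{t(\lambda_1,\mu_j)\}=d>0,
\end{align}
where $d$ does not depend on $j$.

By Step 1, $\ell$ equals a power $\tilde\ell$ on $t(J,\mu_0)$ and is also a power on $s(J,\mu_0)$. Fix a large $i$. By \eqref{eq:cross} at $\mu_i$, the function $\ell$ is a power on the image of $s(J,\mu_i)\cap s(J,\mu_0)$ under $s\mapsto1-\mu_i(1-s)$. This image overlaps $t(J,\mu_0)$. It extends beyond the right endpoint of $t(J,\mu_0)$ if $\mu_i<\mu_0$, and beyond the left endpoint if $\mu_i>\mu_0$. In either case $\ell=\tilde\ell$ on the closed interval $[t(\lambda_1,\mu_j),t(\lambda_2,\mu_j)]$ for all large $j$.

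By \eqref{eq:gap}, the analytic function $\mu\mapsto\tilde\ell\{t(\lambda_2,\mu)\}-\tilde\ell\{t(\lambda_1,\mu)\}$ equals $d$ on all of $(0,1)$. But it tends to $0$ as $\mu\to1$, since both arguments tend to $0$. This contradiction shows that $Z'$ has no accumulation point in $(0,1)$. Since $Z'$ accumulates at $0$, the set $U'$ has a component with both endpoints in $Z'$. The reflected argument then applies to $Z$.

\textit{Step 4: The contradiction.} Choose linear coordinates $(a,b)$ on $G=\R^2$ such that $H_\lambda=\{a=a_\lambda\}$ for $\lambda\in Z$ and $K_\mu=\{b=b_\mu\}$ for $\mu\in Z'$. By Step 3, these are locally finite families of lines. The continuous function $f$ is affine on each component of the complement of the first family. Its slope in $b$ is therefore a nonzero constant. The same holds for the slope of $g$ in $a$. After rescaling the coordinates,
\[
f=b+\beta(a),\qquad g=a+\gamma(b),
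\]
with $\beta$ and $\gamma$ continuous and piecewise linear. By the definition of $U'$, the set of kinks of $\gamma$ is exactly $\mathcal B=\{b_\mu:\mu\in Z'\}$. At the crossing of two of our lines,
\begin{align}\label{eq:grid}
\ell\{t(\lambda,\mu)\}=b_\mu+\beta(a_\lambda)\qquad(\lambda\in Z,\ \mu\in Z').
\end{align}
Letting $\mu\to0$ in $Z'$ shows that the locally finite set $\mathcal B$ is unbounded above.

For $\lambda\in Z$, put $\Phi_\lambda(\theta)=\ell\{\lambda\ell^{-1}(\theta)\}$. On $H_\lambda$ we have $g=\Phi_\lambda(f)$, so
\[
\Phi_\lambda(\theta)=a_\lambda+\gamma\{\theta-\beta(a_\lambda)\}.
\]
This function is strictly increasing and piecewise linear, its set of kinks is $\mathcal B+\beta(a_\lambda)$, and it increases to $\ell(\lambda)$ as $\theta\to\infty$. Let $\lambda'\in Z$ as well. The function $\Phi_\lambda$ has no kink in a small open interval with right endpoint $\ell(\lambda')$. Hence, for large arguments, the set of kinks of $\Phi_\lambda\circ\Phi_{\lambda'}$ is $\mathcal B+\beta(a_{\lambda'})$. By their definition the two maps commute, so this set also equals $\mathcal B+\beta(a_\lambda)$ for large arguments. Thus $\mathcal B$ is eventually periodic with period $|\beta(a_\lambda)-\beta(a_{\lambda'})|$.

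By \eqref{eq:grid} with $\mu$ fixed, $\beta(a_\lambda)$ is strictly increasing in $\lambda$ and has a finite limit as $\lambda\to0$ in $Z$. So $\mathcal B$ has arbitrarily small positive eventual periods. But one eventual period, together with local finiteness, bounds the gaps between large points of $\mathcal B$ away from zero. This is a contradiction.
\end{proof}

\subsubsection{Two and Three Categories}

\begin{lemma}\label{lem:abelian}
$G$ is isomorphic to $\R^2$.
\end{lemma}

\begin{proof}
Suppose that $G=\Aff$. All leaves are lines by Lemmas \ref{lem:dich} and \ref{lem:lines}. Since $H_\lambda$ and $K_\mu$ meet exactly once, they are not both horizontal. After a reflection, some $H_\lambda$ is a ray. A ray meets every horizontal line, so all the $H_\lambda$ are rays. Write $H_\lambda=\{b=b_\lambda+m_\lambda a\}$, with $\log a=\alpha_\lambda\theta+\text{const}$ at $\sigma_\lambda(\theta)$. The coefficients $b_\lambda$, $m_\lambda$ and $\alpha_\lambda\neq0$ are continuous in $\lambda$, because they are determined by $\sigma_\lambda(0)$ and $\sigma_\lambda(1)$. Hence, as $\theta\to\infty$, either $a\to0$ on every leaf or $a\to\infty$ on every leaf.

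Fix $\lambda$ and $\lambda'$, and put $x=\sigma_\lambda(\theta+1)$, $y=\sigma_\lambda(\theta)$ and $z=\sigma_{\lambda'}(\theta)$. As $\theta\to\infty$, both $x$ and $y$ tend to the distribution $(\lambda,1-\lambda,0)$, and $z$ tends to $(\lambda',1-\lambda',0)$. Their third coordinates satisfy $x_3\le y_3=z_3$, so $x\le Cy$ and $z\le Cy$ for a fixed $C$. By Assumptions \ref{A2} and \ref{A6}, both $xy^{-1}z$ and $zy^{-1}x$ tend to $(\lambda',1-\lambda',0)$. Each of them therefore lies on a leaf $H_{\lambda''}$ with $\lambda''\to\lambda'$.

Put $\rho=e^{\alpha_\lambda}\ne1$. Multiplication in $\Aff$ shows that both products have first coordinate $\rho$ times that of $z$, and that they satisfy
\begin{align*}
xy^{-1}z:&\quad b=\{b_\lambda+\rho(b_{\lambda'}-b_\lambda)\}+m_{\lambda'}a,\\
zy^{-1}x:&\quad b=b_{\lambda'}+\{m_\lambda+\rho^{-1}(m_{\lambda'}-m_\lambda)\}a .
\end{align*}
Each product also satisfies $b=b_{\lambda''}+m_{\lambda''}a$ for its own $\lambda''$.

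Suppose that $a\to0$. Then $b\to b_{\lambda'}$, and the first equation gives $b_\lambda=b_{\lambda'}$. Since $\lambda$ and $\lambda'$ are arbitrary, all leaves have the same intercept $b_*$. Then $(b-b_*)/a\to m_{\lambda'}$, and the second equation gives $m_\lambda=m_{\lambda'}$.

Suppose instead that $a\to\infty$. Then $b/a\to m_{\lambda'}$, and the second equation shows that all leaves have the same slope $m_*$. Then $b-m_*a\to b_{\lambda'}$, and the first equation gives $b_\lambda=b_{\lambda'}$. In both cases all the leaves coincide, which is absurd.
\end{proof}

\begin{lemma}\label{lem:three}
$D=\DOR$ on $\Delta_2$ and on $\Delta_3$.
\end{lemma}

\begin{proof}
The leaves $K_\mu$ are parallel lines in $\R^2$, say $K_\mu=\{b=b_\mu\}$ for a linear function $b$. Along each line $H_\lambda$, both $f$ and $b$ are nonconstant affine functions of the parameter. Put $L=\ell\circ\expit$ and $v=\log\{(1-\mu)/\mu\}=\log(p_2/p_3)$. Since $\logit\, t(\lambda,\mu)=v-\log(1-\lambda)$, there are constants $C_\lambda\ne0$ and $C'_\lambda$ such that
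\[
L\{v-\log(1-\lambda)\}=C_\lambda b_\mu+C'_\lambda\qquad\text{for all }\mu\in(0,1).
\]
Comparing two values of $\lambda$ shows that every translate of $L$ has the form $kL+c$. By Lemma \ref{lem:power}, $L$ is exponential or linear, up to an additive constant. Since $L$ maps onto $\R$, it is linear. Thus $\ell$ is the logit up to location and scale, which settles $\Delta_2$. The display then shows that $\log(p_2/p_3)$ is affine on $G$. By reflection, so is $\log(p_1/p_2)$. These two log ratios determine $p$ and are also affine under $\DOR$.
\end{proof}

\subsubsection{Finitely Many Categories}

\begin{lemma}\label{lem:finite}
$D=\DOR$ on $\Delta_n$ for every $n$.
\end{lemma}

\begin{proof}
The case $n=1$ is trivial. Let $n\ge4$, and suppose that the claim holds on $\Delta_{n-1}$. Use the coordinates $u_i=\log(p_{i+1}/p_i)$ for $1\le i\le n-1$. We must show that each $u_i$ is affine.

Let $\omega(u)=\log(1+e^u)$, a strictly convex function. Merging categories $i$ and $i+1$ produces the coordinates
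\[
v^i=\big(u_1,\ldots,u_{i-2},\ u_{i-1}+\omega(u_i),\ u_{i+1}-\omega(-u_i),\ u_{i+2},\ldots,u_{n-1}\big),
\]
where entries involving $u_0$ or $u_n$ are omitted. By Assumption \ref{A5} and the induction hypothesis,
\begin{align}\label{eq:merge}
v^i([x,y,z])=v^i(x)-v^i(y)+v^i(z)\qquad\text{whenever } u_i(x)=u_i(y)=u_i(z).
\end{align}
In particular, if $u_i$ is constant along a line, then $v^i$ is affine in the parameter of that line.

Let $\tau_\theta$ be the map that adds $\theta$ to $u_2$. Applying \eqref{eq:merge} with $i=1$ and $i=3$ shows that $\theta\mapsto\tau_\theta y$ is a line for each $y$. So $T_y(\theta)=(\tau_\theta y)y^{-1}$ is a one-parameter subgroup. For any $z$, the curve
\[
w(\theta)=T_y(\theta)z=[\tau_\theta y,y,z]
\]
is then a line with $w(0)=z$. We show that $T_y$ does not depend on $y$.

Suppose first that $u_1(z)=u_1(y)$. By \eqref{eq:merge} with $i=1$, the coordinates $u_3,\ldots,u_{n-1}$ are constant along $w$, and $u_2-\omega(-u_1)=\theta+\text{const}$. Since $u_3$ is constant, $v^3$ is affine in $\theta$, and hence so are $u_1$ and $u_2$. Then $\omega(-u_1)$ is affine in $\theta$ as well. By strict convexity, $u_1$ is constant. Thus $w(\theta)=\tau_\theta z$, that is, $T_z=T_y$.

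Suppose next that $u_3(z)=u_3(y)$. By \eqref{eq:merge} with $i=3$, we have $v^3\{w(\theta)\}=v^3(\tau_\theta z)$. So $u_1$ is constant along $w$, and $u_2+\omega(u_3)=\theta+\text{const}$. Since $u_1$ is constant, $v^1$ is affine in $\theta$, and hence so are $u_2$ and $u_3$. By strict convexity, $u_3$ is constant, and again $T_z=T_y$.

Any two points are connected by one step of each kind. So $\tau_\theta y=T(\theta)y$ for all $y$, with a single $T$. The same argument for the transposed rule gives $\tau_\theta y=yT'(\theta)$ for all $y$. Taking $y=e$ shows that $T=T'$, so $T(\theta)$ is central. Consequently,
\begin{align}\label{eq:central}
[\tau_{\theta_1}x,\tau_{\theta_2}y,\tau_{\theta_3}z]=\tau_{\theta_1-\theta_2+\theta_3}[x,y,z].
\end{align}

By \eqref{eq:central}, it suffices to treat points $x,y,z$ with a common value $c$ of $u_2$. Put $w=[x,y,z]$ and $c'=u_2(w)$. Apply \eqref{eq:merge} with $i=2$ to $(\tau_\theta x,\tau_\theta y,\tau_\theta z)$, whose output is $\tau_\theta w$. The first coordinate gives
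\[
u_1(w)+\omega(c'+\theta)=u_1(x)-u_1(y)+u_1(z)+\omega(c+\theta)\qquad\text{for all }\theta .
\]
The difference $\omega(c'+\theta)-\omega(c+\theta)$ is thus constant in $\theta$. It tends to $0$ as $\theta\to-\infty$ and to $c'-c$ as $\theta\to\infty$, so $c'=c$. Now \eqref{eq:merge} with $i=2$ gives $u_j(w)=u_j(x)-u_j(y)+u_j(z)$ for every $j$.
\end{proof}

Any finite subset of $\R$ is carried onto $\{1,\ldots,n\}$ by a strictly increasing map. Hence $D=\DOR$ for all finitely supported triples. Only finitely supported distributions have been used so far, so this proves the second statement of the theorem.

\subsubsection{General Outcomes}

Let $(P,Q,R)$ be comparable, and let $h_m(y)$ be $2^{-m}\lfloor2^my\rfloor$ truncated to $[-m,m]$. Define $Q_m$ and $R_m$ by
\[
\frac{dQ_m}{dP}=E_P\Big(\frac{dQ}{dP}\,\Big|\,h_m\Big),\qquad
\frac{dR_m}{dP}=E_P\Big(\frac{dR}{dP}\,\Big|\,h_m\Big).
\]
These densities are uniformly bounded above and away from zero. By martingale convergence, $Q_m\to Q$ and $R_m\to R$ in total variation. The map $h_m$ is lossless for $(P,Q_m,R_m)$ and takes finitely many values, so
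\[
h_mD(P,Q_m,R_m)=D(h_mP,h_mQ_m,h_mR_m)=h_m\DOR(P,Q_m,R_m).
\]
The maps $h_m$ converge to the identity uniformly on compact sets. By Assumption \ref{A6}, the left side converges weakly to $D(P,Q,R)$ and the right side to $\DOR(P,Q,R)$. Therefore $D=\DOR$. \qed

\subsection{Proof of Corollaries \ref{cor:limits} and \ref{cor:stag}}\label{sec:cor}

By Theorem \ref{thm:main}, we may take $D=\DOR$. On $\{1,2,3\}$, let
\[
P=(1,1,1)/3,\qquad Q=(1,5,4)/10,\qquad R=(1,3,2)/6,
\]
so that $S=D(P,Q,R)=(1,15,8)/24$.

For (i), merge the first two categories. Then $P$ and $R$ coincide, so the rule assigns probability $2/5$ to the top category, whereas $S$ assigns it $1/3$. For (ii), $R$ stochastically dominates $P$, but the mean $55/24$ of $S$ is smaller than the mean $23/10$ of $Q$. For (iii), $D\{P,Q,(P+R)/2\}$ assigns probability $4/11$ to the top category, whereas $(Q+S)/2$ assigns it $11/30$.

For (iv) and (v), let $p$ be the standard logistic density. Let $P$ have density $p(y)$, and let $Q=R$ have density $p(y-1)$. These laws are comparable. CiC and the additive model both give the density $p(y-2)$, while $\DOR$ gives a density proportional to $p(y-1)^2/p(y)$. The ratio $p(y-1)^2/\{p(y)p(y-2)\}$ tends to $1$ as $y\to\infty$ and exceeds $1$ at $y=1$, so the two densities differ.

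For Corollary \ref{cor:stag}, fix a reference cohort and period, both labeled $0$. If the identifying assumption holds throughout, then $P_{gt}=\DOR(P_{00},P_{0t},P_{g0})$. This is the stated form with $\nu=P_{00}$, $a_g=\log(dP_{g0}/d\nu)$ and $b_t=\log(dP_{0t}/d\nu)$. Conversely, under that form, $dP_{gt}/dP_{g't}\propto\exp(a_g-a_{g'})$ for every $t$, which is OREC. \qed

\end{document}
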